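# A short solution of the Plateau problem for convex curvature functions

Claude

*Autonomous unpublished manuscript*

**Abstract:** We give a short proof of Smith's theorem that, in a Hadamard manifold, the Plateau problem with outer barrier is solvable for every convex curvature function, subject to one scalar condition. A single argument covers curvature functions of bounded and of unbounded type, and the boundary need not be generic. The boundary geometry and the degree argument are proved here; only standard convexity and elliptic theory are quoted.

## 1 - Introduction

**1.1 - Non-linear curvature functions.** Mean and Gaussian curvature belong to a large family of symmetric functions of the principal curvatures, whose analytic theory was set up by Caffarelli, Nirenberg & Spruck in [4] and [5]. We are concerned with the following subfamily.

Fix $n\geq2$ and let $\Lambda=\,]0,\infty[^n$. A **convex curvature function** is a symmetric, concave function $K\in C^\infty(\Lambda)\cap C^0(\overline\Lambda)$ which is homogeneous of degree $1$, vanishes on $\partial\Lambda$, and satisfies $K(1,\dots,1)=1$ and $\partial_iK>0$. Examples are $(x_1\cdots x_n)^{1/n}$ and, after normalisation, the quotients $(\sigma_n/\sigma_k)^{1/(n-k)}$ of elementary symmetric polynomials.

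An immersed hypersurface $\Sigma$ is **locally strictly convex** (LSC) if its principal curvatures are positive. Applying $K$ to them defines the function $K(\Sigma)$.

**1.2 - The non-linear Plateau problem.** Let $M$ be an $(n+1)$-dimensional Hadamard manifold and let $\kappa$ be a smooth positive function on $M$. An **outer barrier** is a smooth compact LSC immersed hypersurface $\hat\Sigma$, each component of which has non-empty boundary, such that $K(\hat\Sigma)>\kappa$. The problem is to find an LSC hypersurface $\Sigma$ below $\hat\Sigma$, with the same boundary, such that $K(\Sigma)=\kappa$.

For constant $\kappa$ in Euclidean space, the case of Gaussian curvature was settled by Guan & Spruck [7] and Trudinger & Wang [16]. Guan & Spruck [8] then treated functions of unbounded type, that is, those tending to infinity with any one argument, and Sheng, Urbas & Wang [11] treated the quotients. In Hadamard manifolds, following the work of Labourie [10] on surfaces, Smith studied Gaussian curvature in [13] and general $K$ in [12].

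Smith's proof is the only one we know in this generality. It develops a calculus of convex cobordisms, proves lower bounds for the boundary normal by delicate barrier constructions, and builds a further barrier adapted to a limiting convex set. It also takes from [13] a degree theory and a difficult embedding theorem near the boundary. We keep the scheme of a priori estimates followed by a parity argument, and shorten it in three ways.

First, the embedding theorem is replaced by a comparison of two lifts of the same geodesics (Proposition 3.3.1). This rests on the connectedness of the intersection of two spherical caps, and needs no genericity.

Second, large principal curvatures contribute little to the first order terms of the linearised equation (Lemma 2.1.1). The distance to the outer barrier therefore supplies the only boundary barrier we need. With Trudinger's minimum point argument, this removes both the first order lower estimates and the distinction between types.

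Third, we deform the domain inside the outer barrier until it is thin. A starting problem with a unique solution can then be written down.

**1.3 - Main results.** Following [12], put
$$\mu_\infty(K)=\liminf_{\|x\|=1,\ x\to\partial\Lambda}\ \sum_i\partial_iK(x).\tag{1}$$
The relation $\Sigma<\hat\Sigma$ is recalled in Section 3.1.

**Theorem 1.3.1.** *Let $K$ be a convex curvature function and let $\hat\Sigma$ be an outer barrier for $\kappa$. Suppose that $\hat\Sigma$ lies in a ball $B_R(o)$ on which $\kappa<\mu_\infty(K)/R$. Then there is a smooth compact LSC immersed hypersurface $\Sigma$ with $\partial\Sigma=\partial\hat\Sigma$, $\Sigma<\hat\Sigma$ and $K(\Sigma)=\kappa$.*

**Theorem 1.3.2.** *The same conclusion holds if, in place of the hypothesis on the ball, $M$ has sectional curvature at most $-1$ and $\kappa<1$.*

**Remark:** These are Theorems 1.3.1 and 1.3.2 of [12], without the hypothesis that $\partial\hat\Sigma$ be generic. The conventions that $n\geq2$ and that there are no closed components are implicit in [12]. Neither can be dropped, as one sees by taking $\kappa=1/2$ and, for $\hat\Sigma$, a unit sphere or an arc winding several times round a unit circle. $\square$

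**1.4 - Conventions and acknowledgements.** The upward normal $N$ of an LSC hypersurface is the one for which $A=\nabla N$ is positive. A semicolon denotes covariant differentiation on $\Sigma$. For an ambient function $h$,
$$\mathrm{Hess}^\Sigma h=\mathrm{Hess}\,h|_{T\Sigma}-\langle\nabla h,N\rangle A.\tag{2}$$
The positive constants $c$ and $C$ may change from line to line. They never depend on the unknown hypersurface, and are uniform over compact families of data.

Several ingredients are borrowed.

- Ends and convex charts come from [14], and the gluing of a collar to the unknown hypersurface from [7] and [16].
- The role of $n\geq2$ is familiar from Hadamard-type convexity theorems such as [1].
- The quotient in Lemma 4.3.1, a forerunner of Lemma 4.2.1, and the use of distance functions in the global estimate are due to Smith [12].
- Exponential barriers for gradient-dependent equations appear in [9]. The minimum point argument is Trudinger's [15], and Section 5 is a short form of the computation in [11] and [12].
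- The parity argument follows White [17] and Smith [13], who also deforms the data to a problem with a unique solution.

## 2 - Convex Curvature Functions

**2.1 - Basic inequalities.** We regard $K$ as a smooth, concave, strictly increasing function of a positive definite matrix $A$. Since $K$ vanishes on $\partial\Lambda$, the set $\{K(A)\geq c,\ \|A\|\leq C\}$ is compact in the positive cone.

Let $\lambda_1\geq\dots\geq\lambda_n$ be the eigenvalues of $A$, and put $\mu_i=\partial_iK(\lambda)$ and $\mu=\sum\mu_i$. In an orthonormal eigenbasis, $DK_A$ is diagonal with entries $\mu_i$. Homogeneity and concavity give
$$\sum\mu_i\lambda_i=K(A),\qquad \sum\mu_iP_{ii}\geq K(P)\ \text{ for all }P>0,\qquad \mu\geq1.\tag{3}$$
For symmetric $H$, the standard formula for the second derivative (see [11, Lemma 2.3]) bounds $-D^2K_A(H,H)$ from below by the sum of the non-negative terms $H_{ij}^2(\mu_j-\mu_i)/(\lambda_i-\lambda_j)$, over pairs with $\lambda_i\neq\lambda_j$. Since $\lambda_1-\lambda_i<\lambda_1$,
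$$-D^2K_A(H,H)\geq\frac2{\lambda_1}\sum_i(\mu_i-\mu_1)H_{1i}^2.\tag{4}$$

**Lemma 2.1.1.** *For all $k,\eta>0$ there is $C$ such that, whenever $K(\lambda)\leq k$ and $\|\xi\|\leq1$,*
$$\sum\mu_i(1+\lambda_i)|\xi_i|\leq\eta\mu+C\sum\mu_i\xi_i^2.$$

**Proof:** It suffices to find, for each $\eta$, a number $T$ such that $\lambda_i\geq T$ implies $\mu_i\lambda_i\leq\eta\mu$. The remaining terms are then handled by $(1+T)|\xi_i|\leq\eta+(1+T)^2\xi_i^2/\eta$.

If there is no such $T$, there are a sequence $\lambda^m$ with $K(\lambda^m)\leq k$ and an index $j$ such that $\lambda_j^m\to\infty$ and $\mu_j^m\lambda_j^m>\eta\mu^m$. By (3), $\mu^m\leq k/\eta$. Pass to a subsequence along which $K(\lambda^m)\to\bar k$, $\mu_i^m\to\bar\mu_i$ and $\lambda_i^m\to\bar\lambda_i\in[0,\infty]$. Let $F$ be the set of $i$ with $\bar\lambda_i<\infty$. By (3), $\bar\mu_i=0$ for $i\notin F$.

In the inequality $K(\lambda^l)\leq\sum\mu_i^m\lambda_i^l$, let $m\to\infty$ and then $l\to\infty$. This gives $\bar k\leq\sum_F\bar\mu_i\bar\lambda_i$. But $j\notin F$, so $\sum_F\mu_i^m\lambda_i^m\leq K(\lambda^m)-\eta$, a contradiction. $\square$

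## 3 - Convex Cobordisms and Boundary Neighbourhoods

**3.1 - Definition of convex cobordisms.** As in [12], $\Sigma<\hat\Sigma$ means that there is a compact $(n+1)$-manifold with corners $\Omega$, immersed in $M$, with the following properties. Its two faces are $\Sigma$ and $\hat\Sigma$, and meet transversally along their common boundary. It lies above $\Sigma$ and below $\hat\Sigma$. It is foliated by geodesic segments normal to $\Sigma$. At a point of $\partial\Sigma$, "normal" means orthogonal to $\partial\Sigma$ and at an angle of at least $\pi/2$ from the inward conormal (see [12, Proposition 3.2.1]).

**3.2 - Admissible hypersurfaces.** Treating components separately, we assume that $\hat\Sigma=(\hat\imath,S)$ is connected. Attach two thin collars to obtain $S\subset\mathrm{Int}\,S'$ and $S'\subset\mathrm{Int}\,\hat S$. Extend $\hat\imath$ to an LSC immersion of $\hat S$ with $K(\hat S)>\kappa$ and upward normal $\hat N$. Let $r_0$ be the distance from $S'$ to $\partial\hat S$.

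For small $\sigma>0$, the normal exponential map immerses $W=\hat S\times[-\sigma,\infty[$ in $M$. Give $W$ the induced metric and let $w$ be its second coordinate. We identify $\hat S$ with $\{w=0\}$, and small balls of $W$ with their images in $M$. Put $W^+=\{w\geq0\}$. The function $w$ is convex, with unit gradient and LSC level sets.

A **domain** is the image $D$ of $S$ under a diffeomorphism of $\hat S$ supported in $\mathrm{Int}\,S'$. We write $\Gamma=\partial D$ and $D^c=\hat S\setminus\mathrm{Int}\,D$.

Let $\Sigma$ be a compact connected LSC hypersurface whose boundary is identified with $\Gamma$. Let $e$ and $\hat e$ be the inward conormals of $\Sigma$ and $D$. The **wedge condition** requires that, along $\Gamma$,
$$\hat e=\cos\theta\,e+\sin\theta\,N,\qquad \hat N=\cos\theta\,N-\sin\theta\,e,\qquad 0<\theta<\pi.\tag{5}$$

Assume (5), and glue $\Sigma$ to $D^c$ along $\Gamma$ to form $\tilde\Sigma$. Each point of $\tilde\Sigma$ has a neighbourhood $O$ which embeds in the boundary of a compact convex set $X\subset M$. At a point of $\Gamma$, take for $X$ the part of a small ball lying below both $\hat S$ and an extension of $\Sigma$. These **charts** can be chosen to vary continuously under smooth perturbations of $(D,\Sigma)$.

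Let $\mathcal N$ be the compact connected space of pairs $(x,\nu)$, where $\nu$ is an outward unit normal to $\tilde\Sigma$ at $x$. Over a point of $\Gamma$, these normals fill the arc from $N$ to $\hat N$. The **end** $E$ is the union of the **rays** $\{(x,s\nu):s\geq0\}$. The exponential map sends $E$ to $M$, and we put $\pi(x,s\nu)=x$ and $f(x,s\nu)=s$.

Recall that the distance to a closed convex subset of $M$ is convex, and that nearest point projection onto it is well defined and $1$-Lipschitz [2, II.2.4–2.5]. Consequently:

- The exponential map identifies $\pi^{-1}(O)$ with the set of points of $M\setminus\mathrm{Int}\,X$ that project into $O$. Thus $E$ is a Riemannian manifold, bounded by $\tilde\Sigma=\{f=0\}$ and by the **side** $\pi^{-1}(\partial\hat S)$.
- A lift to $E$ of a map from a connected space into $M$ is determined by one of its values.
- The function $f$ is convex and $1$-Lipschitz. Where it is positive it is $C^1$, and $\nabla f$ is tangent to the rays.
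- The map $\pi$ does not increase lengths, so $\pi^{-1}(\Sigma)$ is at distance at least $r_0$ from the side.

We call $\Sigma$ **admissible** for $D$ if (5) holds and $\hat\imath|_D$ has a continuous lift $j:D\to E$ which is the identity on $\Gamma$, avoids the side, and satisfies $f>0$ and $\langle\nabla f,\hat N\rangle>0$ on $\mathrm{Int}\,D$.

**Proposition 3.2.1.** *If $\Sigma$ is admissible, then $j$ extends to an embedding $J:W^+\to E$ which commutes with the maps to $M$, is the identity on $D^c$, and satisfies $f\circ J\geq w$. Moreover, $\pi\circ j$ maps $D$ onto $\Sigma$, every ray from $\Sigma$ meets $j(D)$, and $\Sigma<(\hat\imath,D)$.*

**Proof:** For $y\in D^c$, let $J(y,\cdot)$ be the ray in the direction $\hat N(y)$. For $y\in D$, let it be the lift of the vertical geodesic $\{y\}\times[0,\infty[$ starting at $j(y)$. By convexity of $f$,
$$\langle\nabla f,\nabla w\rangle>0\tag{6}$$
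along these lifts. They can therefore be continued until they reach the side.

Let $s>0$ be such that no lift starting in $D$ has reached the side by time $s$; this holds for small $s$. Let $G_s:\hat S\to\mathcal N$ send $y$ to the ray through $J(y,s)$. By (6), $G_s$ is a local homeomorphism, hence a covering. A ray in the side has just one preimage, so $G_s$ is a homeomorphism. Since $G_s(y)=(y,\hat N(y))$ on $D^c$, it follows that $J(D\times\{s\})\subset\pi^{-1}(\Sigma)$. The lifts thus stay at distance at least $r_0$ from the side, and $J$ is defined on all of $W^+$.

Each ray meets $J(\hat S\times\{s\})$ at exactly one height $f=\rho_s$. By (6) and $\|\nabla w\|=1$, the function $\rho_s-s$ is continuous and non-decreasing in $s$. So $J$ maps $\{w>0\}$ bijectively onto $\{f>\rho\}$, where $\rho=\lim_{s\to0}\rho_s$, and $f\circ J\geq w$. For $y\in\mathrm{Int}\,D$, the ray through $j(y)$ enters $J(\{w>0\})$ transversally at that point. Hence $j(y)$ lies at height $\rho$ and determines $y$. Thus $J$ is a proper embedding with image $\{f\geq\rho\}$.

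This image misses $\mathrm{Int}\,\Sigma$, so each ray from $\mathrm{Int}\,\Sigma$ meets $j(D)$. Let $\Omega$ be the closure of $\{f<\rho\}$, a compact set. It coincides with $E$ near $\mathrm{Int}\,\Sigma$, with $\{w\leq0\}$ near $j(\mathrm{Int}\,D)$, and with the wedge of angle $\theta$ near $\Gamma$. Initial segments of rays foliate it, so it is the required cobordism. $\square$

**3.3 - Uniform boundary neighbourhoods.** For $p\in\Gamma$ and small $\delta$, regard $\overline B_\delta(p)$ as a ball in $W$ as well as in $M$. Let $U$ be the component of $p$ in the preimage of this ball in $\Sigma$.

**Proposition 3.3.1.** *There are $c>0$ and a smooth vector field $V$ near $p$ such that, for all sufficiently small $\delta$ and every admissible $\Sigma$:*

1. *$w\leq0$ on $U$;*
2. *$\langle N,V\rangle\geq c$ on $U$;*
3. *$U$ meets no sheet of $\partial\Sigma$ other than $\Gamma\cap\overline B_\delta(p)\subset W$.*

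*The constant $c$, the range of $\delta$ and the derivatives of $V$ are controlled uniformly in $p$ and over compact families of domains.*

**Proof:** Fix $r<r_0$ so small that $B_{2r}(p)\subset W$ is identified with a ball of $M$. By strict convexity, $w(\exp_p r\xi)>0$ for all unit vectors $\xi$ with $\langle\xi,\nabla w\rangle\geq0$. So, for small $\eta$ and $\delta$, we have $w(\exp_xr\xi)>0$ whenever $d(x,p)\leq\delta$ and $\langle\xi,\nabla w(x)\rangle\geq-\eta$. Put
$$\mathcal T=\{(x,\nu,\xi):\ x\in U,\ (x,\nu)\in\mathcal N,\ \|\xi\|=1,\ \langle\xi,\nu\rangle\geq0,\ \langle\xi,\nabla w(x)\rangle\geq-\eta\}.$$
The fibre over $(x,\nu)$ is the intersection of two round caps in an $n$-sphere. It is non-empty and, since $n\geq2$, connected. The pairs $(x,\nu)$ over $U$ form a connected set and $\mathcal T$ is compact. Hence $\mathcal T$ is connected.

Given a point of $\mathcal T$, consider the geodesic $\gamma(s)=\exp_xs\xi$, $0\leq s\leq r$. By strict convexity it leaves the convex set $X$ of a chart at once. Since $f$ is convex and $r<r_0$, it lifts to a geodesic $\tilde\gamma$ of $E$ starting at $x$, with $f>0$ for $s>0$. On the other hand, $\gamma(r)\in B_{2r}(p)\cap W^+$.

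Thus $\tilde\gamma(r)$ and $J(\gamma(r))$ are two continuous lifts of one map $\mathcal T\to M$. They agree at $(p,\hat N,\hat N)$, and therefore everywhere. It follows that

$(*)$ $\quad\tilde\gamma=J\circ\gamma$ on every final segment of $\gamma$ on which $w\geq0$.

To prove 1, suppose $w(x)>0$. Choose $\xi\perp\nabla w(x)$ with $\langle\xi,N(x)\rangle\geq0$. Then $w>0$ along all of $\gamma$, and $(*)$ gives $0=f(x)\geq w(x)$, which is false.

To prove 2, choose $z_0,\dots,z_n\in\mathrm{Int}\,D^c$ close to $p$ such that the vectors $\exp_p^{-1}z_l$ form a basis. This is possible because $\hat S$ is strictly convex. We take the $z_l$ so close that the directions of these vectors have inner product greater than $-\eta/2$ with $\nabla w(p)$.

Reduce $\delta$ so that, for $x\in U$, the vectors $Z_l=\exp_x^{-1}z_l$ form a uniformly non-degenerate basis, with directions $\xi_l$ satisfying $\langle\xi_l,\nabla w(x)\rangle\geq-\eta$. Suppose that $\langle\xi_l,N(x)\rangle\geq0$. Since $w(x)\leq0=w(z_l)$, convexity gives $w\geq0$ beyond $z_l$ on the corresponding geodesic. By $(*)$, $\tilde\gamma$ passes through $J(z_l)=z_l$, where $f=0$. This is impossible.

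Hence $\langle Z_l,N\rangle<0$ for all $l$. The field $V=-\sum Z_l$ then satisfies $\langle V,N\rangle=\sum|\langle Z_l,N\rangle|\geq c$. The same points $z_l$ serve for nearby $p$ and $D$, which gives uniformity.

To prove 3, let $x\in U\cap\partial\Sigma$ correspond to $p'\in\Gamma\subset W$. Choose a point of $\mathcal T$ with $\nu=\hat N(p')$. Then $\gamma$ lifts to a geodesic of $W^+$ starting at $p'$, which $J$ maps to $\tilde\gamma$. Since $J$ is injective, this lift ends at $\gamma(r)\in B_{2r}(p)\subset W$. By uniqueness of lifts it lies entirely in that ball, and so $p'\in\overline B_\delta(p)$. $\square$

**3.4 - Thin domains.** Fix $\epsilon>0$ small compared with $\sigma$, $r_0$ and the inverse of a bound for $\mathrm{Hess}\,w$ near $\hat S$. Call $D$ **thin** if each of its points is within $\epsilon$ of $\Gamma$. Put $Z=\{|w|\leq3\epsilon\}\subset W$.

**Proposition 3.4.1.** *If $D$ is thin and $\Sigma$ is admissible, then $\Sigma$ lifts to $Z$, with boundary $\Gamma$ and away from $\partial\hat S\times\mathbb R$. On this lift, $\langle N,\nabla w\rangle\geq-1/2$. For $y\in D$, the lift of $\pi(j(y))$ is within $f(j(y))$ of $y$.*

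**Proof:** Since $f$ is $1$-Lipschitz and vanishes on $\Gamma$, each ray from $\Sigma$ reaches $J(D\times\{\epsilon\})$ by height $2\epsilon$. Lift this initial segment backwards into $W$. The foot of the lifted segment depends continuously on $(x,\nu)$ and lies over the image of $x$ in $M$. It is therefore independent of $\nu$. For $x\in\Gamma$ it equals $x$, as one sees by taking $\nu=\hat N$.

This defines the lift. The segment has length at most $2\epsilon$ and satisfies (6) at its far end, which gives the bound on $N$. If it passes through $j(y)$, then its lift passes through $y$, which gives the last assertion. $\square$

By **data** we mean a domain $D$ together with a smooth positive function $\psi$ such that $\psi<K(\hat S)$ on $D$. Here $\psi$ is defined either on $M$ or, when $D$ is thin, on $Z$. A **solution** is an admissible $\Sigma$ with $K(\Sigma)=\psi$, evaluated in the second case through the lift to $Z$.

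**3.5 - Openness and closedness.** Convergence of hypersurfaces always means smooth convergence after reparametrisation, compatibly with the identifications of their boundaries.

**Proposition 3.5.1, Openness.** *Admissibility is an open condition on $(D,\Sigma)$, and $J$ varies continuously.*

**Proof:** Condition (5) is open. Near $\Gamma$, the lift $j$ is given by a chart. Indeed, a point $y\in\mathrm{Int}\,D$ near $\Gamma$ lies outside $X$. The segment to $y$ from its nearest point in $X$ lies in the strictly convex set $\{w\leq0\}$, so it arrives transversally. The two strict inequalities thus hold automatically in a neighbourhood of $\Gamma$ which is uniform under perturbation.

Away from $\Gamma$, the point $j(y)$ lies in the interior of the end of a chart. Projecting $\hat\imath(y)$ onto the perturbed set $X$ defines the perturbed lift. These local definitions agree, because ends of charts inject into $M$, and the strict inequalities persist by compactness. $\square$

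**Proposition 3.5.2, Closedness.** *Let $\Sigma_m$ be solutions for data converging to the data $(D,\psi)$. If $\Sigma_m$ converges to an LSC hypersurface $\Sigma$, then $\Sigma$ is a solution.*

**Proof:** Only admissibility is in question. In the limit, (5) holds with $\theta\in[0,\pi]$. The second fundamental form of $\Gamma$ is positive definite in both of the directions $N$ and $\hat N$, so $N\neq-\hat N$ and $\theta\neq\pi$.

Suppose $\theta(p)=0$, and let $\hat A$ be the shape operator of $\hat S$. By Proposition 3.3.1, $w|_\Sigma\leq0$ near $p$, and it vanishes to first order at $p$. Its Hessian at $p$ is non-positive on a half-space, hence everywhere. By (2), $\hat A\leq A$, which contradicts $K(\hat S)>\psi$. So (5) holds.

The maps $\pi\circ J_m$ are $1$-Lipschitz, and so subconverge. Limits of normals are normals. We thus obtain a continuous lift $J:W^+\to E$ which is the identity on $D^c$ and maps $D$ into $\pi^{-1}(\Sigma)$, and for which $f\circ J$ is non-decreasing along vertical geodesics.

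This lift is injective. Indeed, suppose $J(a)=J(b)$. For large $m$, the points $J_m(a)$ and $J_m(b)$ lie in the end of a single chart and have the same image in $M$. They coincide, so $a=b$.

Let $y\in\mathrm{Int}\,D$, and suppose that $f(J(y))=0$. By injectivity $J(y)\notin\Gamma$, so $J(y)\in\mathrm{Int}\,\Sigma$. Near this point the region above $\hat S$ is contained in the region above $\Sigma$. Hence $\hat N=N$ and $\hat A\leq A$, which contradicts $K(\hat S)(y)>\psi(y)$. (When $\psi$ is defined on $Z$, the contact point lifts to $y$ by Proposition 3.4.1.) Thus $f(J(y))>0$.

Finally, $\langle\nabla f,\nabla w\rangle\geq0$ on $W^+$ near $y$. If equality held at $y$, the ray through $J(y)$ would be tangent to $\hat S$. Just before $y$ it would then lie in $\{w>0\}$ with $w$ strictly decreasing, which is impossible. $\square$

## 4 - Second Order Boundary Estimates

**4.1 - Main result.** Throughout this section $\Sigma$ is a solution for the data $(D,\psi)$.

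**Proposition 4.1.1.** *$\|A\|\leq C$ along $\partial\Sigma$.*

**4.2 - Preliminary results.** We work in orthonormal frames diagonalising $A$, and put
$$\Delta^Kh=\sum\mu_ih_{;ii},\qquad Q=\sum\mu_i\lambda_i^2.$$
Differentiating $K(A)=\psi$ and using the Codazzi equation gives $\sum_i\mu_iA_{ij;i}=O(\mu)$. For an ambient vector field $Y$, with tangential components $Y_j$,
$$\langle Y,N\rangle_{;ii}=\sum_jA_{ij;i}Y_j-\lambda_i^2\langle Y,N\rangle+O(1+\lambda_i).$$
Together with (2) and (3), this shows that for any ambient function $a$,
$$(\Delta^K+Q)\langle Y,N\rangle=O(\mu),\qquad \Delta^Ka=O(\mu).\tag{7}$$
The constants depend on the $C^2$ norms of $Y$ and $a$.

**Lemma 4.2.1.** *Let $v$ be a smooth function with non-vanishing gradient on a compact subset of $M$ or $W$. Suppose that its level sets are LSC, with upward normal along $\nabla v$, and have $K$-curvature greater than $\psi$. For every $C_0\geq0$ there are $B,c>0$ such that, at points of $\Sigma$ in this set, $h=e^{Bv}$ satisfies*
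$$\Delta^Kh-C_0\sum\mu_i(1+\lambda_i)|h_{;i}|\geq c\mu.$$

**Proof:** Put $P=\mathrm{Hess}\,v+t\,dv\otimes dv$. As $t\to\infty$, the $n$ smallest eigenvalues of $P$ converge uniformly to the principal curvatures of the level set, multiplied by $\|\nabla v\|$. By interlacing, the eigenvalues of the restriction of $P$ to any hyperplane are at least as large as these $n$ eigenvalues.

So, for fixed large $t$ and small $\eta>0$, the form $P|_{T\Sigma}-2\eta\,\mathrm{Id}$ is positive definite, and $K$ is at least $\psi\|\nabla v\|$ on it. By (2) and (3),
$$\Delta^Kv+t\sum\mu_iv_{;i}^2=\sum\mu_iP_{ii}-\psi\langle\nabla v,N\rangle\geq2\eta\mu.$$
By Lemma 2.1.1,
$$C_0\sum\mu_i(1+\lambda_i)|v_{;i}|\leq\eta\mu+C\sum\mu_iv_{;i}^2.$$
Since $\Delta^Kh=Bh\,(\Delta^Kv+B\sum\mu_iv_{;i}^2)$, we may take $B=t+C$. $\square$

**4.3 - Constructing the barrier.** Fix $p\in\Gamma$, let $d_p$ be the distance to $p$, and put $v=w-\tau d_p^2$. Choose $\tau,\delta>0$ so small that Proposition 3.3.1 applies, and that $v$ satisfies the hypotheses of Lemma 4.2.1 on $\overline B_\delta(p)$. This is possible because $K(\hat S)(p)>\psi(p)$.

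**Lemma 4.3.1.** *Let $Y$ be a vector field and $a\leq0$ a function on $\overline B_\delta(p)$, both bounded in $C^2$. If $g=\langle Y,N\rangle+a$ is non-negative along $\Gamma$ and vanishes at $p$, then $\partial_eg(p)\geq-C$.*

**Proof:** On $U$, put $\phi=\langle V,N\rangle\geq c$ and
$$\mathcal Lh=\Delta^Kh+2\phi^{-1}\sum\mu_i\phi_{;i}h_{;i}.$$
By (7), and since $Qa\leq0$,
$$\mathcal L(g/\phi)=\phi^{-1}(\Delta^K+Q)g-g\phi^{-2}(\Delta^K+Q)\phi\leq C\mu.$$
Since $|\phi_{;i}|\leq C(1+\lambda_i)$, Lemma 4.2.1 gives $B$ such that $b=1-e^{Bv}$ satisfies $\mathcal Lb\leq-c\mu$.

By part 1 of Proposition 3.3.1, $b\geq c\,d_p^2$ on $U$. By part 3, $g\geq0$ on $U\cap\partial\Sigma$. Hence, for a large constant $B'$, the function $h=g/\phi+B'b$ satisfies $\mathcal Lh<0$ in $U$ and $h\geq0$ on $\partial U$. The maximum principle gives $h\geq0$ on $U$. Since $h(p)=0$, we have $\partial_eh(p)\geq0$, and the claim follows. $\square$

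**Proof of Proposition 4.1.1:** The restriction $A'$ of $A$ to $T\Gamma$ is the second fundamental form of $\Gamma$ in the direction $N$, so it is bounded. Applying Lemma 4.3.1 with $a=0$ and $Y=\pm X$, where $X$ is tangent to $\Gamma$, bounds $A(e,X)$. It remains to bound $A(e,e)$.

Let $\mathcal C$ be the set of restrictions to $\mathbb R^{n-1}$ of positive definite forms $P$ on $\mathbb R^n$ with $K(P)>1$. This set is open, convex, $O(n-1)$-invariant, and stable under multiplication by numbers $t\geq1$. It also contains the restriction of every $P$ with $K(P)=1$, as one sees by increasing $P_{nn}$. In particular $A'/\psi\in\mathcal C$.

The corresponding form $\hat A'/\psi$ for $\hat S$ also lies in $\mathcal C$, at distance at least some $\hat m>0$ from $\partial\mathcal C$. Let $m$ be the minimum over $\Gamma$ of $\mathrm{dist}(A'/\psi,\partial\mathcal C)$, attained at $p$. We claim that $m\geq c$, and may assume $m\leq\hat m/2$.

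Choose an orthonormal frame of $\Gamma$ near $p$. Take a supporting hyperplane of $\mathcal C$ at a boundary point nearest to $A'(p)/\psi(p)$. It gives a linear form $\ell$ of unit norm such that, with $\ell_0=\inf_{\mathcal C}\ell$,
$$\ell-\ell_0\geq\mathrm{dist}(\cdot,\partial\mathcal C)\quad\text{on }\mathcal C,$$
with equality at $A'(p)/\psi(p)$. Stability under dilation forces $\ell_0\geq0$.

The second fundamental form of $\Gamma$ is linear in the normal vector. So there is a normal field $Y$ along $\Gamma$ with $\ell(A')=\langle Y,N\rangle$ and $\ell(\hat A')=\langle Y,\hat N\rangle$. Extend it to the ball with bounded $C^2$ norm. Put $a=-(\ell_0+m)\psi\leq0$. This too is bounded in $C^2$, because $\ell_0+m=\ell(A'(p))/\psi(p)$.

Then $g=\langle Y,N\rangle+a$ satisfies the hypotheses of Lemma 4.3.1, and therefore
$$A(e,e)\,\langle Y,e\rangle\geq-C\quad\text{at }p.$$
At $p$ we have $\langle Y,N\rangle=-a\geq0$, so (5) yields
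$$-\sin\theta\,\langle Y,e\rangle=\langle Y,\hat N\rangle+a\cos\theta\geq\langle Y,\hat N\rangle+a\geq\psi(\hat m-m)\geq\psi\hat m/2.$$
Thus $\langle Y,e\rangle\leq-c$, and $A(e,e)\leq C$ at $p$. It follows that $A(p)/\psi(p)$ lies in a fixed compact subset of $\{K=1\}$. Its restriction lies in a fixed compact subset of $\mathcal C$, which proves the claim.

So $A'/\psi$ stays in a fixed compact subset of $\mathcal C$ along all of $\Gamma$. Suppose that $A(e,e)\to\infty$ along some sequence of solutions and boundary points. After extraction, $A'/\psi$ converges to the restriction of some $P>0$ with $K(P)>1$. Choose $t<1$ with $tK(P)>1$.

The tangential block of $A/\psi-tP$ converges to a positive definite form, its mixed entries are bounded, and its last entry tends to infinity. It is therefore eventually positive. This gives $1=K(A/\psi)\geq tK(P)>1$, a contradiction. $\square$

## 5 - Global Second Order Estimates

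**5.1 - Main result.** The passage from the boundary to the interior needs one auxiliary function.

**Proposition 5.1.1.** *Let $\Sigma$ be a solution lying in a fixed compact set. Suppose that $\phi\in C^\infty(\Sigma)$ satisfies $|\phi|+\|\nabla\phi\|\leq C_0$, and that $\Delta^K\phi\geq\mu/C_0$ wherever $\lambda_1\geq C_0$. Then $\|A\|\leq C$ on $\Sigma$.*

**Proof:** Consider a maximum point of $\log\lambda_1+B\phi$, where $B$ is chosen below. By Proposition 4.1.1, we may assume that it is interior and that $\lambda_1\geq\max(1,C_0)$ there. Extend $e_1$ by parallel transport along geodesics and put $a=A(e_1,e_1)$. Then $\log a+B\phi$ also has a local maximum at this point, where $a_{;i}=A_{11;i}$ and $a_{;ii}=A_{11;ii}$.

The Codazzi, Gauss and Ricci identities give
$$A_{11;i}=A_{1i;1}+O(1),\qquad A_{11;ii}=A_{ii;11}+\lambda_1\lambda_i(\lambda_1-\lambda_i)+O(\lambda_1).$$
Differentiating the equation twice, and using (2) and (4), gives
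$$\sum\mu_iA_{ii;11}\geq-C\lambda_1+\frac2{\lambda_1}\sum(\mu_i-\mu_1)A_{1i;1}^2.$$
Since $A_{11;i}^2\leq2A_{1i;1}^2+C$, we obtain
$$\Delta^K\log a=\frac1{\lambda_1}\sum\mu_iA_{11;ii}-\frac1{\lambda_1^2}\sum\mu_iA_{11;i}^2\geq-C_1\mu-\frac{2\mu_1}{\lambda_1^2}\sum A_{1i;1}^2,$$
with $C_1$ independent of $B$. At the maximum, $A_{11;i}/\lambda_1=-B\phi_{;i}$. Also $\mu_1\leq\psi/\lambda_1$ by (3). Taking $B=C_0(C_1+1)$ therefore gives
$$0\geq\Delta^K(\log a+B\phi)\geq\mu-C/\lambda_1.$$
As $\mu\geq1$, this bounds $\lambda_1$ at the maximum point, and hence everywhere. $\square$

## 6 - Existence

**6.1 - The initial problem.** Regard functions on $\hat S$ as functions on $W$ that are constant along vertical geodesics. For $u$ small in $C^2$, let $k[u]$ be the function near $\hat S$ given by the $K$-curvature of the level sets of $w+u$. Along $\hat S$,
$$k[\eta u]=k[0]+\eta Lu+O(\eta^2),\tag{8}$$
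where $L$ is a linear operator whose principal part is the operator $\Delta^K$ of $\hat S$. It is elliptic and annihilates constants. Its Dirichlet problem is therefore solvable on $\hat S$ and on every domain. We make three choices, in order.

First, let $u_*$ be a small positive multiple of a solution of $Lu=1$ on $\hat S$. Then $k[u_*]>k[0]>\kappa$ on $\hat S$. Take the constant $\epsilon$ of Section 3.4 so small that, on $Z$, the level sets of $w+u_*$ are LSC and
$$k[u_*]>\max(k[0]e^{-w},\kappa).$$

Second, choose a finite set $F\subset\mathrm{Int}\,S'$ which is $\epsilon$-dense in $S'$. Since $\mathrm{Int}\,S'$ is connected and $n\geq2$, a compactly supported isotopy of it moves $F$ off $S$. The inverse isotopy joins $S$, through domains, to a domain $D_0$ disjoint from $F$. This domain is thin.

Third, solve $Lu=-1$ on $D_0$ with $u=0$ on $\partial D_0$. By the maximum principle and Hopf's lemma, $u>0$ in the interior and $\partial_{\hat e}u>0$ on the boundary. Extend $u$ smoothly to $\hat S$ so that it is negative outside $D_0$. For small $\eta>0$, put
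$$v=w+\eta u,\qquad\psi_0=k[\eta u]\,e^{-v},$$
and let $\Sigma_0$ be the part of $\{v=0\}$ lying over $D_0$.

**Proposition 6.1.1.** *For small $\eta$, the pair $(D_0,\psi_0)$ constitutes data, and $\psi_0<k[u_*]$ on $Z$. Its only solution is $\Sigma_0$, and the linearised Dirichlet problem at $\Sigma_0$ is invertible.*

**Proof:** The inequality $\psi_0<k[0]$ on $D_0$ follows from (8) and $u\geq0$. The inequality $\psi_0<k[u_*]$ follows from the first choice.

Clearly $K(\Sigma_0)=\psi_0$, and (5) holds since $\partial_{\hat e}u>0$. The locally convex set $\{w\leq0,\ v\leq0\}$ is bounded by $\tilde\Sigma_0$. It has charts of size independent of $\eta$, and is within $O(\eta)$ of each point of $D_0$. Nearest point projection onto it defines $j$, and the strict inequalities hold as in the first paragraph of the proof of Proposition 3.5.1. So $\Sigma_0$ is a solution.

Let $\Sigma$ be any solution, lifted to $Z$, so that $v=0$ on its boundary. At an interior extremum of $v$, Proposition 3.4.1 forces $N=+\nabla v/\|\nabla v\|$ when $\eta$ is small. By (2), a positive maximum would give $K(\Sigma)\geq k[\eta u]>\psi_0$, and a negative minimum would give $K(\Sigma)\leq k[\eta u]<\psi_0$. Hence $v=0$ on $\Sigma$.

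By (5), $\Sigma$ leaves its boundary on the side of $D_0$. Vertical projection $\tilde\Sigma\to\hat S$ is thus a local homeomorphism, with a single preimage over each point of $\partial\hat S$. It is therefore a homeomorphism, and $\Sigma=\Sigma_0$.

Finally, on $\{v=s\}$ we have $K-\psi_0=k[\eta u](1-e^{-s})$. Differentiate at $s=0$. The linearised operator, whose principal part is $-\Delta^K$, sends the positive function $1/\|\nabla v\|$ to a positive function. By the maximum principle its Dirichlet problem is injective, hence invertible. $\square$

**6.2 - Compactness.** Define a path of data $(D_t,\psi_t)$, $t\in[0,2]$, as follows. For $t\leq1$, keep the domain $D_0$ and put $\psi_t=(1-t)\psi_0+t\kappa$. For $t\geq1$, keep the function $\kappa$ and move $D_0$ to $D_2=S$ along the isotopy above. Reparametrise so that the path is stationary near $t=1$.

Let $\mathcal Z$ be the set of pairs $(t,\Sigma)$ such that $\Sigma$ solves $(D_t,\psi_t)$. Hypersurfaces are taken modulo reparametrisations fixing the boundary.

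**Proposition 6.2.1.** *Under the hypotheses of either theorem, $\mathcal Z$ is compact.*

**Proof:** We first supply the function $\phi$ of Proposition 5.1.1. For $t\leq1$, apply Lemma 4.2.1 to $w+u_*$ on $Z$.

For $t\geq1$, let $\overline B_R(o)$ be a closed ball containing $\hat\imath(\hat S)$. In the case of Theorem 1.3.1, by adjusting $R$ slightly and taking the collars thin, we may assume that $R\kappa<\mu_\infty(K)$ on this closed ball. Every solution lies in the ball. Indeed, if the distance $d_o$ to $o$ has its maximum at an interior point of $\Sigma$, then $N=\nabla d_o$ there by (2), and the ray from this point meets $j(D_t)$ still further from $o$.

For Theorem 1.3.1, take $\phi=d_o^2/2$. Since $\mathrm{Hess}\,\phi\geq\mathrm{Id}$, we have $\Delta^K\phi\geq\mu-R\kappa$. If $\lambda_1\to\infty$ while $K(\lambda)$ stays bounded, then $\lambda/\|\lambda\|\to\partial\Lambda$, so that $\liminf\mu\geq\mu_\infty(K)$. Thus $\Delta^K\phi\geq c\mu$ wherever $\lambda_1$ is large.

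For Theorem 1.3.2, apply Lemma 4.2.1 to the distance from a point outside the ball. Its level sets have principal curvatures greater than $1$, and hence $K$-curvature greater than $\kappa$.

In all cases $\|A\|\leq C$. With part 3 of Proposition 3.3.1, this shows that every solution is covered by graphs of uniform size, bounded in $C^2$, over balls or over smooth half-balls bounded by the projection of $\Gamma$. On these graphs the equation is uniformly elliptic and concave in the second derivatives.

For such equations, a $C^2$ bound gives local $C^{2,\alpha}$ bounds, both in the interior and up to a smooth boundary portion carrying smooth Dirichlet data ([3, Theorem 1], [6, Chapter 17]). Schauder theory then bounds all derivatives.

The surjection $\pi\circ j:D_t\to\Sigma$ is $1$-Lipschitz, so volumes are bounded, and boundedly many graphs suffice. By the Arzelà–Ascoli theorem, every sequence of solutions has a subsequence converging smoothly to a compact LSC hypersurface. The limit is a solution by Proposition 3.5.2. $\square$

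**6.3 - Proof of main results.** By Proposition 3.2.1, it suffices to find a point of $\mathcal Z$ with $t=2$. Suppose that there is none.

For admissible $\Sigma$, let $\chi_\Sigma(x)=G_1^{-1}(x,N(x))\in\hat S$ record where the normal ray from $x$ meets $J(\hat S\times\{1\})$. This map is continuous and injective. By (6) and Proposition 3.5.1, it is given, locally in $x$ and $\Sigma$, by a fixed smooth function of position and normal.

Given $g_1,\dots,g_m\in C^\infty(\hat S)$, let $\mathcal Y$ be the Hausdorff space of triples $(a,t,\Sigma)$ such that $a\in\mathbb R^m$, $\Sigma$ is admissible for $D_t$, and
$$K(\Sigma)-\psi_t-\sum a_l\,g_l\circ\chi_\Sigma=0.\tag{9}$$
Thus $\mathcal Z=\mathcal Y\cap\{a=0\}$.

Near a point of $\mathcal Z$, extend its hypersurface to a smooth family with boundaries $\partial D_t$. Write nearby hypersurfaces as normal graphs over this family, of functions $u\in C^{2,\alpha}$ vanishing on the boundary. This representation is unique, since an isometry fixing the boundary pointwise is the identity. Solutions of (9) are smooth, and on them the $C^{2,\alpha}$ and $C^\infty$ topologies agree, by Schauder theory. By Proposition 3.5.1, all nearby solutions are admissible.

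The left side of (9) is a smooth $C^{0,\alpha}$-valued function of $(a,t,u)$. Its derivative in $u$ is Fredholm of index zero, and the image of this derivative is the $L^2$-orthogonal complement of finitely many smooth functions. By the Stone–Weierstrass theorem, the functions $g\circ\chi_\Sigma$ are dense in $C^0(\Sigma)$. Finitely many of them therefore span a complement of the image.

Surjectivity is an open condition and $\mathcal Z$ is compact. So one finite family $(g_l)$ makes the derivative in $(a,u)$ surjective throughout finitely many such charts covering $\mathcal Z$. In each chart, $\mathcal Y$ is a smooth $(m+1)$-manifold with boundary $\{t=0\}$. By Proposition 6.1.1, $\mathcal Z$ has exactly one point with $t=0$, and $(a,t)$ are coordinates on $\mathcal Y$ near it.

Choose a compact neighbourhood $\mathcal K$ of $\mathcal Z$ in $\mathcal Y$ which is covered by these charts, misses $\{t=2\}$, and meets $\{t=0\}$ only within the coordinate neighbourhood just described. For small $a$, the fibre $\mathcal K_a$ avoids the frontier of $\mathcal K$, since otherwise that frontier would meet $\mathcal Z$.

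By Sard's theorem, choose such an $a$ which is a regular value in each of the charts. Then $\mathcal K_a$ is a compact $1$-manifold with exactly one boundary point, which is impossible. This proves Theorems 1.3.1 and 1.3.2. $\square$

## 7 - Bibliography

[1] Alexander S., Locally convex hypersurfaces of negatively curved spaces, *Proc. Amer. Math. Soc.* **64** (1977), 321–325.

[2] Bridson M. R., Haefliger A., *Metric Spaces of Non-Positive Curvature*, Springer, 1999.

[3] Caffarelli L., Kohn J. J., Nirenberg L., Spruck J., The Dirichlet problem for nonlinear second-order elliptic equations II, *Comm. Pure Appl. Math.* **38** (1985), 209–252.

[4] Caffarelli L., Nirenberg L., Spruck J., The Dirichlet problem for nonlinear second-order elliptic equations III, *Acta Math.* **155** (1985), 261–301.

[5] Caffarelli L., Nirenberg L., Spruck J., Nonlinear second-order elliptic equations V, *Comm. Pure Appl. Math.* **41** (1988), 47–70.

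[6] Gilbarg D., Trudinger N. S., *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.

[7] Guan B., Spruck J., The existence of hypersurfaces of constant Gauss curvature with prescribed boundary, *J. Differential Geom.* **62** (2002), 259–287.

[8] Guan B., Spruck J., Locally convex hypersurfaces of constant curvature with boundary, *Comm. Pure Appl. Math.* **57** (2004), 1311–1331.

[9] Jiang F., Trudinger N. S., Yang X.-P., On the Dirichlet problem for Monge–Ampère type equations, arXiv:1303.0595.

[10] Labourie F., Un lemme de Morse pour les surfaces convexes, *Invent. Math.* **141** (2000), 239–297.

[11] Sheng W., Urbas J., Wang X.-J., Interior curvature bounds for a class of curvature equations, *Duke Math. J.* **123** (2004), 235–264.

[12] Smith G., The Plateau problem for convex curvature functions, *Ann. Inst. Fourier* **70** (2020), 1–66. Statement numbers refer to arXiv:1008.3545, version dated 13 February 2014.

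[13] Smith G., Compactness for immersions of prescribed Gaussian curvature II - geometric aspects, arXiv:1002.2982.

[14] Smith G., The non-linear Plateau problem in non-positively curved manifolds, arXiv:1004.0374.

[15] Trudinger N. S., On the Dirichlet problem for Hessian equations, *Acta Math.* **175** (1995), 151–164.

[16] Trudinger N. S., Wang X.-J., On locally convex hypersurfaces with boundary, *J. Reine Angew. Math.* **551** (2002), 11–32.

[17] White B., The space of $m$-dimensional surfaces that are stationary for a parametric elliptic functional, *Indiana Univ. Math. J.* **36** (1987), 567–602.
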